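# A short proof of the product rule in Goodwillie calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Blom proved that Goodwillie derivatives form a symmetric monoidal functor from the pointwise tensor product to Day convolution of right modules over the derivatives of the identity. Their proof rests on a 2-categorical coherence theorem, which they establish by reopening the construction of the derivatives. We give a short proof that avoids this theorem. The main observation is that the projection from a cofree coalgebra $\operatorname{Sym}\mathcal B$ onto $\mathcal B$ is a localization, so a symmetric monoidal structure descends along it as soon as its binary product does.

## 1. Introduction

"Category" means $\infty$-category. A category is *differentiable* if it is pointed and presentable and its filtered colimits commute with finite limits. A functor is *finitary* if it preserves filtered colimits, and *reduced* if it preserves the zero object. We write $\operatorname{Fun}^{\omega}$ for finitary functors and $\operatorname{Fun}^{*,\omega}$ for reduced finitary functors.

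Throughout, we fix:

- a differentiable category $\mathcal C$, with stabilization $\mathcal A=\mathrm{Sp}(\mathcal C)$ and derivatives of the identity $\mathcal O=\partial_*\mathrm{id}_{\mathcal C}$;
- an accessible localization $L\colon \mathrm{Sp}\to\mathcal B$ with $\mathcal B$ stable, for example $\mathcal B=\mathrm{Sp}$.

The algebra structure on $\mathcal O$ and the module structures on derivatives are those of [BB1].

**Theorem (product rule).** *The derivatives functor*
$$\partial_*\colon \operatorname{Fun}^{\omega}(\mathcal C,\mathcal B)\longrightarrow \operatorname{RMod}_{\mathcal O}(\operatorname{SSeq}(\mathcal A,\mathcal B))$$
*admits a unital strong symmetric monoidal structure, for the pointwise tensor product on the source and Day convolution on the target.*

When $\mathcal A\simeq\mathcal B$, the category $\operatorname{SSeq}(\mathcal A,\mathcal B)$ consists of ordinary symmetric sequences in $\mathcal B$. This case is the main theorem of [BB2], in its full form [BB2, Theorem 4.23]. Our argument needs no hypothesis on $\mathcal A$.

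### Previous results

Hahn and Yuan [HY] proved a product rule for towers. It gives a symmetric monoidal functor to symmetric sequences, without module structures.

Malin [M] treated compactly generated $\mathcal C$ with $\mathcal A\simeq\mathcal B$ and $\mathcal O$ levelwise dualizable. He constructed a symmetric monoidal lift to right modules over the Koszul dual of the coendomorphism operad of $\Sigma^\infty_{\mathcal C}$. He conjectured the product rule for the module structures of [BB1] in [M, Conjecture 3.2.1].

Blans and Blom [BB2] proved the conjecture, and theirs is the only proof I know of. They differentiate the tensor product of $\mathcal B$, identify the resulting monoid with the one representing Day convolution, and adjoin a unit. We follow this plan. The use of quasi-units and of the idempotence of $\mathcal B$ also comes from their paper.

### What is new

The difficult step is the identification of the two monoids with all their coherences. In [BB2, Proposition 4.18] it is deduced from an equivalence of $(\infty,2)$-functors $\partial_*\Lambda\simeq\mathrm{id}$, where $\Lambda$ sends a symmetric sequence to the associated sum of homogeneous functors. That equivalence occupies Appendix A of [BB2]. Its proof uses the internal construction of $\partial_*$, icons, envelopes of 2-precategories, and a mate correspondence between lax and oplax functors.

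We prove the identification directly, in three paragraphs that involve no Goodwillie calculus (Proposition 2). The other steps also become shorter.

| Step | In [BB2] | Here |
|---|---|---|
| Identify the two monoids | $\partial_*\Lambda\simeq \mathrm{id}$ (§4.4, Appendix A) | Descend along $\operatorname{Sym}\mathcal B\to\mathcal B$ and use the cofree adjunction |
| Construct Day convolution | Dualizability of $\operatorname{Sym}$ and the 2-categorical Yoneda lemma (§4.3) | Apply a right adjoint to the algebra $\mathcal B$ |
| Preserve products | Local exactness and a characterization of products in 2-categories (§§3.1–3.2) | Use only stable targets, where this is immediate |
| Adjoin the unit | Decompose source and target (§4.5) | Decompose only the source |

Like [BB2], we start from the earlier paper [BB1], which constructs the functor in the theorem and proves the chain rule. No result of [BB2] is used. We do not reprove its other theorems, which have applications of their own.

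## 2. Background

### 2.1. Symmetric sequences and derivatives

Let $\mathrm{Pr}$ be the category of stable presentable categories and colimit-preserving functors. It is symmetric monoidal under Lurie's tensor product, with unit $\mathrm{Sp}$, and its direct sums are also products. Let $\mathrm{Cat}$ be the category of large categories.

**Symmetric sequences** [BB1, §3.2]. The forgetful functor $U$ from cocommutative coalgebras in $\mathrm{Pr}$ to $\mathrm{Pr}$ has a right adjoint $S$, with
$$US\mathcal E=\operatorname{Sym}\mathcal E=\bigoplus_{n\ge0}(\mathcal E^{\otimes n})_{h\Sigma_n}.$$
The counit $\pi\colon\operatorname{Sym}\mathcal E\to\mathcal E$ of the adjunction is the projection onto the summand $n=1$. The components of the comultiplication $\Delta$ are the transfers, that is, the right adjoints of the quotient functors
$$(\mathcal E^{\otimes (i+j)})_{h(\Sigma_i\times\Sigma_j)}\to(\mathcal E^{\otimes (i+j)})_{h\Sigma_{i+j}}.$$

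A *symmetric sequence* from $\mathcal E$ to $\mathcal E'$ is an object of
$$\operatorname{SSeq}(\mathcal E,\mathcal E')=\operatorname{Fun}^{\mathrm L}(\operatorname{Sym}\mathcal E,\mathcal E').$$
Thus it is a sequence of symmetric functors $M_n$ of $n\geq 0$ variables that preserve colimits in each variable. Equivalently, it is a coalgebra map $S\mathcal E\to S\mathcal E'$. The composition product is defined as composition of coalgebra maps.

Let $\mathbf S$ be the full subcategory of coalgebras of the form $S\mathcal E$. It is closed under finite products, since $S$ is a right adjoint. The product of cocommutative coalgebras is their tensor product [HA, 3.2.4.7]. We therefore have an adjunction
$$U\colon(\mathbf S,\times)\rightleftarrows(\mathrm{Pr},\otimes)\colon S \tag{1}$$
whose left adjoint is symmetric monoidal.

Define $R\colon\mathbf S\to\mathrm{Cat}$ by
$$R(S\mathcal E)=\operatorname{RMod}_{\mathcal O}(\operatorname{SSeq}(\mathcal A,\mathcal E)),$$
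with morphisms acting by postcomposition. The functor $R$ preserves finite products. Indeed, $\operatorname{SSeq}(\mathcal A,-)$ does so compatibly with the right action of $\mathcal O$, and a module in a product of categories is a tuple of modules.

**The chain rule** [BB1, Theorems 3.3.2 and 4.4.7]. Let $\mathbf{St}$ be the category of stable presentable categories and reduced finitary functors. There is a functor
$$\partial\colon\mathbf{St}\to\mathbf S,\qquad \mathcal E\mapsto S\mathcal E,\quad G\mapsto\partial_*G,$$
and the derivatives of functors out of $\mathcal C$ form a natural transformation
$$\partial_*\colon \operatorname{Fun}^{*,\omega}(\mathcal C,-)\Longrightarrow R\circ\partial \tag{2}$$
of functors $\mathbf{St}\to\mathrm{Cat}$.

In [BB1] the chain rule is stated as a 2-functor from differentiable categories to the Morita 2-category of symmetric sequences. It sends stable categories to unit algebras, and these span a copy of $\mathbf S$. The functor $\partial$ is its restriction to stable categories, and (2) is its effect on mapping categories out of $\mathcal C$. We need no further 2-category theory.

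**Basic facts about derivatives** ([G], [HA, §6.1]).

**(D1)** Let $M\in\operatorname{SSeq}(\mathcal E,\mathcal E')$ be concentrated in one arity $n\ge1$. Then the homogeneous functor $z\mapsto M_n(z,\dots,z)_{h\Sigma_n}$ has derivatives $M$. In particular, $\partial p\simeq Sp$ for a colimit-preserving functor $p$.

**(D2)** The functor $\partial_*\colon\operatorname{Fun}^{*,\omega}(\mathcal C,\mathcal B)\to\operatorname{SSeq}(\mathcal A,\mathcal B)$ preserves colimits. Indeed, in the cross-effect formula
$$\partial_nF(\Sigma^\infty x_1,\dots,\Sigma^\infty x_n)\simeq\operatorname*{colim}_k\,\Omega^{nk}\operatorname{cr}_nF(\Sigma^kx_1,\dots,\Sigma^kx_n),$$
the right side commutes with colimits in $F$ because $\mathcal B$ is stable. The objects $\Sigma^\infty x$ generate $\mathcal A$ under colimits and shifts, so this suffices.

We also use that $\operatorname{Fun}^{*,\omega}(\mathcal C,\mathcal B)$ is presentable. By [BB1, Proposition 3.3.3], it has the form $\operatorname{Fun}^{\mathrm L}(\mathcal P,\mathcal B)$ with $\mathcal P$ presentable.

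**Unreduced functors.** The maps $0\to x\to0$ split any finitary $F\colon\mathcal C\to\mathcal B$ as $\operatorname{const}_{F(0)}\oplus\bar F$, with $\bar F$ reduced. Since $0$ is both initial and terminal, the mapping spectra between a constant functor and a reduced functor vanish in both directions. Hence
$$\operatorname{Fun}^{\omega}(\mathcal C,\mathcal B)\simeq\mathcal B\oplus\operatorname{Fun}^{*,\omega}(\mathcal C,\mathcal B). \tag{3}$$
As in [BB2], $\partial_*F$ means the direct sum of the module $\partial_*\bar F$ and the object $F(0)$ placed in arity zero. A sequence $M$ concentrated in arity zero has a unique right $\mathcal O$-module structure, because $M\to M\circ\mathcal O$ is an equivalence.

### 2.2. Commutative algebras

We use five general facts from [HA]. In them, $\mathcal V$ is a symmetric monoidal category. In the cartesian case we identify algebras with monoids [HA, 2.4.2.5].

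**(H1) Adjunctions** [7.3.2.7, 7.3.2.13]. A right adjoint of a symmetric monoidal functor is lax symmetric monoidal. The adjunction lifts to commutative algebras, with the same underlying functors, unit and counit.

**(H2) Localizations** [2.2.1.7, 2.2.1.9]. Let $q\colon\mathcal V\to\mathcal W$ have a fully faithful right adjoint. Suppose that whenever $q$ inverts a morphism $f$, it inverts $f\otimes y$ for every object $y$. Then $\mathcal W$ has a symmetric monoidal structure for which $q$ is symmetric monoidal.

**(H3) Idempotents** [4.8.2.7, 4.8.2.9, 4.8.2.10]. Let $e\colon\mathbf 1\to E$ be *idempotent*, meaning that $e\otimes E$ is an equivalence. Then $E$ has a unique commutative algebra structure with unit $e$. The objects $Y$ for which $e\otimes Y$ is an equivalence span a full suboperad of $\mathcal V$. This suboperad is a symmetric monoidal category, with the same tensor product and with unit $E$.

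**(H4) Quasi-units** [5.4.4.7]. If the multiplication of a nonunital commutative algebra in $\mathcal V$ has a unit in the homotopy category, then it underlies a commutative algebra.

**(H5) Unitalization** [5.4.4.8]. Suppose that $\mathcal V$ has finite coproducts and that $\otimes$ preserves them in each variable. Let $I\to A$ be a nonunital map from a nonunital commutative algebra to a commutative algebra, such that $\mathbf 1\sqcup I\to A$ is an equivalence. Then every nonunital map from $I$ to a commutative algebra extends uniquely to a unital map from $A$.

### 2.3. Localizations of spectra

The following standard lemma is not needed when $\mathcal B=\mathrm{Sp}$.

**Lemma 1.** *Suppose that $\mathcal E\in\mathrm{Pr}$ has a jointly conservative family of colimit-preserving functors to $\mathcal B$. Then $L\otimes\mathcal E\colon\mathcal E\to\mathcal B\otimes\mathcal E$ is an equivalence.*

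*Proof.* The functor $L$ is the quotient of $\mathrm{Sp}$ by the spectra $Z$ with $LZ=0$. So colimit-preserving functors out of $\mathcal B\otimes\mathcal E$ are exactly those out of $\mathcal E$ that kill $Z\otimes x$ for all such $Z$ and all $x\in\mathcal E$. It suffices to show that these objects are already zero.

Morphisms of $\mathrm{Pr}$ commute with tensoring by spectra, so the hypothesis reduces us to $\mathcal E=\mathcal B$. There $Z\otimes LY\simeq L(Z\otimes Y)\simeq Y\otimes LZ=0$. ∎

Taking $\mathcal E=\mathcal B$ shows that $L$ is idempotent. By (H3), the usual tensor product is the unique commutative algebra structure on $\mathcal B\in\mathrm{Pr}$ with unit $L\mathbb S$. We write $\mathrm{Pr}_{\mathcal B}\subseteq\mathrm{Pr}$ for the symmetric monoidal category with unit $\mathcal B$ given by (H3).

## 3. Day convolution is determined by its binary product

Apply (H1) to the adjunction (1). The commutative algebra $\mathcal B$ gives a commutative monoid $D$ in $\mathbf S$, with underlying object $S\mathcal B$. The counit
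$$\pi\colon UD\to\mathcal B$$
is a map of commutative algebras. We call $D$ the *Day monoid*.

Since $R$ preserves finite products, $R(D)$ is a symmetric monoidal structure on $\operatorname{RMod}_{\mathcal O}(\operatorname{SSeq}(\mathcal A,\mathcal B))$. This is *Day convolution*, written $\circledast$. In the same way, $D$ makes every $\operatorname{SSeq}(\mathcal E,\mathcal B)$ symmetric monoidal. The functor that forgets the module structure is natural on $\mathbf S$, hence symmetric monoidal.

Because $\pi$ is an algebra map, $M\circledast N$ is the composite
$$\operatorname{Sym}\mathcal E\xrightarrow{\Delta}\operatorname{Sym}\mathcal E\otimes\operatorname{Sym}\mathcal E\xrightarrow{M\otimes N}\mathcal B\otimes\mathcal B\longrightarrow\mathcal B.$$
Precomposition with a transfer is left adjoint to restriction. We thus obtain the familiar formula
$$(M\circledast N)_n\simeq\bigoplus_{i+j=n}\operatorname{Ind}_{\Sigma_i\times\Sigma_j}^{\Sigma_n}(M_i\otimes N_j). \tag{4}$$
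The unit is $L\mathbb S$ in arity zero.

The multiplication of any monoid object is the product of the two projections. So the multiplication of $D$ is the symmetric sequence
$$p_1\circledast p_2\in\operatorname{SSeq}(\mathcal B\times\mathcal B,\mathcal B), \tag{5}$$
where the projections $p_1,p_2\colon\mathcal B\times\mathcal B\to\mathcal B$ are placed in arity one.

**Proposition 2.** *Let $X$ be a nonunital commutative monoid in $\mathbf S$ with underlying object $S\mathcal B$, whose binary multiplication is homotopic to that of $D$. Then the identity of $S\mathcal B$ lifts to an equivalence $X\simeq D$ of nonunital commutative monoids. If $X$ is unital, it lifts to an equivalence of commutative monoids.*

*Proof.* The unit of $D$ is a unit for $X$ in the homotopy category. By (H4), we may assume that $X$ is a commutative monoid. Its unit is homotopic to that of $D$, since units in the homotopy category are unique. Then $UX$ is a commutative algebra in $\mathrm{Pr}$ with underlying category $\operatorname{Sym}\mathcal B$. Write $*$ for its tensor product and $u$ for its unit object. Up to equivalence these are the same as for $UD$, so
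$$\pi(x*y)\simeq\pi(x)\otimes\pi(y)\quad\text{naturally in }x,y,\qquad\quad \pi(u)\simeq L\mathbb S. \tag{6}$$

The functor $\pi$ is the projection onto a direct summand. It therefore has a fully faithful right adjoint, the inclusion $i$ of that summand. By (6), if $\pi$ inverts $f$ then it inverts every $f*y$. So (H2) gives a symmetric monoidal category $\mathcal B'$, with underlying category $\mathcal B$, for which $\pi\colon UX\to\mathcal B'$ is symmetric monoidal. By (6) again, the tensor product of $\mathcal B'$ is $(b,c)\mapsto\pi(ib*ic)\simeq b\otimes c$, and its unit is $L\mathbb S$. In particular, its tensor product preserves colimits in each variable. Thus $\mathcal B'$ is a commutative algebra in $\mathrm{Pr}$ with unit map $L$. By (H3), the identity functor lifts to an equivalence of commutative algebras $\mathcal B'\simeq\mathcal B$.

We have now refined $\pi$ to a map of commutative algebras $UX\to\mathcal B$. By (H1), it has an adjoint map of commutative monoids $X\to D$. The underlying morphism $S\mathcal B\to S\mathcal B$ is adjoint to the counit $\pi$, so it is the identity. ∎

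**Remark 3.** The proposition also shows that our definition of Day convolution agrees with [BB2, Definition 4.16]. That definition is $R(D')$, for a commutative monoid structure $D'$ on $S\mathcal B$. The monoid $D'$ is chosen to induce ordinary Day convolution on $\operatorname{SSeq}(\mathcal E,\mathcal B)$ whenever $\mathcal E$ is a category of $\mathcal B$-valued presheaves. Taking $\mathcal E=\mathcal B\times\mathcal B$ shows that its multiplication is (5). Hence $D'\simeq D$ by an equivalence lifting the identity.

## 4. Proof of the theorem

### Step 1. Differentiate the tensor product

The functor $t\colon\mathcal B\times\mathcal B\to\mathcal B$ given by $t(x,y)=x\otimes y$ is reduced and finitary. The subcategory $\mathbf{St}\subseteq\mathrm{Cat}$ is closed under finite products. So $(\mathcal B,\otimes)$, with its unit forgotten, is a nonunital commutative monoid $T$ in $\mathbf{St}$.

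The functor $\partial\colon\mathbf{St}\to\mathbf S$ preserves finite products. Indeed, it agrees with the right adjoint $S$ on objects and, by (D1), on the projections of a product. Thus $\partial T$ is a nonunital commutative monoid with underlying object $S\mathcal B$ and multiplication $\partial_*t$.

By (4), the sequence $p_1\circledast p_2$ is concentrated in arity two, where it is induced from the trivial group:
$$(p_1\circledast p_2)_2(z,w)\simeq(p_1z\otimes p_2w)\oplus(p_1w\otimes p_2z).$$
Hence, naturally in $z$,
$$(p_1\circledast p_2)_2(z,z)_{h\Sigma_2}\simeq p_1z\otimes p_2z=t(z).$$
By (D1), $\partial_*t\simeq p_1\circledast p_2$, which is the multiplication (5) of $D$. Proposition 2 gives an equivalence $\partial T\simeq D$ lifting the identity of $S\mathcal B$.

### Step 2. Apply the chain rule

Put
$$\mathcal F=\operatorname{Fun}^{\omega}(\mathcal C,\mathcal B),\qquad \mathcal F_{\mathrm{red}}=\operatorname{Fun}^{*,\omega}(\mathcal C,\mathcal B),\qquad \mathcal R=\operatorname{RMod}_{\mathcal O}(\operatorname{SSeq}(\mathcal A,\mathcal B)).$$
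The source and target of (2) preserve finite products. Evaluating (2) on $T$ therefore gives a map of nonunital commutative monoids in $\mathrm{Cat}$:
$$(\mathcal F_{\mathrm{red}},\otimes)=\operatorname{Fun}^{*,\omega}(\mathcal C,T)\longrightarrow R(\partial T)\simeq R(D)=(\mathcal R,\circledast). \tag{7}$$
This is a nonunital strong symmetric monoidal functor. Its underlying functor is $\partial_*$, with the given module structures, because the equivalence $\partial T\simeq D$ lifts the identity.

### Step 3. Adjoin the unit

We apply (H5) in $\mathrm{Pr}_{\mathcal B}$. First we check that our categories and functors lie there.

The category $\mathcal F_{\mathrm{red}}$ is stable and presentable, and so is $\mathcal F$ by (3). Their tensor products preserve colimits in each variable, since both colimits and tensor products are computed pointwise.

The monad $-\circ\mathcal O$ on $\operatorname{SSeq}(\mathcal A,\mathcal B)$ is given by precomposition, so it preserves colimits. Hence $\mathcal R$ is stable and presentable, and its colimits are computed on underlying sequences [HA, 4.2.3.5, 4.2.3.7]. It follows from (4) that $\circledast$ preserves colimits in each variable, and from (D2) that (7) preserves colimits.

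All three categories lie in $\mathrm{Pr}_{\mathcal B}$, by Lemma 1 applied to the evaluation functors $F\mapsto F(x)$ and $M\mapsto M_n(a_1,\dots,a_n)$.

So $\mathcal F$ and $\mathcal R$ are commutative algebras in $\mathrm{Pr}_{\mathcal B}$. The inclusion $\mathcal F_{\mathrm{red}}\to\mathcal F$ and the functor (7) are nonunital algebra maps. The unit map $\mathcal B\to\mathcal F$ is the inclusion of the constant functors, so (3) is exactly the hypothesis of (H5). Therefore (7) extends to a colimit-preserving, unital, strong symmetric monoidal functor
$$\Phi\colon\mathcal F\to\mathcal R.$$

On the summand $\mathcal F_{\mathrm{red}}$ of (3), the functor $\Phi$ is $\partial_*$. On the summand $\mathcal B$, it is the unit map of $\mathcal R$, which places an object in arity zero. So $\Phi$ is the derivatives functor on all of $\mathcal F$. ∎
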